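\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Ku}{\mathbf{Ku}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\st}{\mathsf{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
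\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Beauville involution and the Welters covering]{A Direct Modular Construction of the Beauville Involution and the Welters Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Z.~Liu's theorem which recovers the Beauville involution and the Welters covering from Bridgeland stability on an arbitrary smooth quartic surface. The semistable objects are found by one inequality, the involution by one Koszul complex, and the covering by one adjunction. The proof involves no wall-crossing, no Hodge theory and no prior classification of stable objects on the quartic double solid. It also produces global equations for the moduli space and its fixed locus.
\end{abstract}

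\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $S=\{f=0\}\subset\bP^3$ be a smooth quartic surface with hyperplane class $H$. Two classical constructions come from factoring the restriction of $f$ to a line $\ell$ into binary quadrics.

A length two subscheme $\xi\subset S$ spans a line $\ell$, on which it is cut out by a quadric $a$ dividing $f|_\ell$. Write $f|_\ell=aa'$. When $\ell\not\subset S$, the quadric $a'$ cuts out the residual subscheme $\xi'$, and $\xi\mapsto\xi'$ is the birational \emph{Beauville involution} of $S^{[2]}$ \cite{Bea83}.

Next, let $X=\{w^2=f\}$ be the quartic double solid and $\iota$ its covering involution. A line in $X$ is the graph $w=a$ of a quadric on a line $\ell\subset\bP^3$. So the Hilbert scheme of lines is
$$\Sigma(X)=\{(\ell,a)\mid a^2=f|_\ell\},$$
and $\iota$ acts on it by $a\mapsto-a$. The \emph{Welters covering} \cite{Wel81} is the map forgetting the sign,
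$$\Sigma(X)\rightarrow BTL_S:=\Sigma(X)/\iota .$$
Its target is the \emph{surface of bitangent lines}, where the lines inside $S$ count as bitangents.

Liu \cite{Liu} showed that both constructions arise from the correspondence, due to Perry, Pertusi and Zhao \cite{PPZ}, between moduli spaces on an Enriques category and on its K3 cover. Our purpose is to prove this by direct computation.

\subsection{Kuznetsov components of quartic double solids}
The involution $\iota$ induces an involution $\fU$ of $\Ku(X)=\langle\sO_X,\sO_X(1)\rangle^\perp$. By \cite{KP17} the equivariant category is $\Db(S)$, with residual involution
$$\Pi_q=\big(\fT\circ(-\otimes\sO_S(1))\big)^2[-1],\qquad \fT(E)=\Cone\big(\mathsf{R}\Gamma(E)\otimes\sO_S\rightarrow E\big).$$
The numerical Grothendieck group of $\Ku(X)$ has a basis $\mu_1,\mu_2$ with $\ch(\mu_1)=1-\frac12h^2$ and $\ch(\mu_2)=h-\frac12h^2-\frac13h^3$, where $h=c_1(\sO_X(1))$.

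Let $\sigma_q$ be Bridgeland's stability condition $\sigma_{\omega,\beta}$ on $\Db(S)$ for $(\omega,\beta)=(\frac12H,-\frac12H)$, and let $\sigma$ be the $\fU$-fixed stability condition on $\Ku(X)$ inducing it. Put
$$u_1=(1,0,-1)\quad\textup{and}\quad M=M_{\sigma_q}(u_1).$$

\begin{theorem}[{\cite[Theorem 1.2]{Liu}}; Section \ref{S-moduli}]\label{main}
For every smooth quartic surface $S$, the following statements hold.
\begin{enumerate}
\item The singular points of $M$ are the finitely many points $p_L=[\sO_L(-2)\oplus\sO_S(-L)]$, one for each line $L\subset S$.
\item The assignment $\xi\mapsto\sI_\xi$ defines a small contraction $c\colon S^{[2]}\rightarrow M$. Its fibre over $p_L$ is the plane $L^{[2]}$, and it is an isomorphism over the stable locus $M^{\st}$.
\item Under $c$, the involution of $M^{\st}$ induced by $\Pi_q$ is the Beauville involution. The fixed locus $M^{\Pi_q}$ is isomorphic to $BTL_S$.
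\item The moduli space $M_\sigma(-\mu_1)$ is isomorphic to $\Sigma(X)$, and the morphism $M_\sigma(-\mu_1)\rightarrow M^{\Pi_q}$ induced by inflation is the Welters covering.
\end{enumerate}
\end{theorem}

This is the leading result of \cite{Liu}, whose Theorem 1.1 is quoted from \cite{PPZ}. The later theorems there, on other numerical classes and on Gushel--Mukai threefolds, are not treated here.

\begin{remark}
We prove these identifications as schemes. The natural map from $BTL_S$ to the Grassmannian of lines is injective. It is an embedding away from the lines contained in $S$, and it is the normalization of its image. The scheme structure at those finitely many lines is not discussed in \cite{Liu}. Remark \ref{bitangent} shows that the normalization is necessary there for (3) to hold.
\end{remark}

\subsection{The argument and earlier work}
The only earlier proof we know is the one in \cite[Subsections 5.1--5.5]{Liu}. It starts from the description of $M_\sigma(-\mu_1)$ in \cite{FP23,PY22} and finds the strictly semistable objects on $S$ through the covering theorem of \cite{PPZ}. The stable objects are found by excluding walls up to the large volume limit, with the help of Reider's theorem. The involution is recognized from its action on $H^2(S^{[2]},\mathbb{Z})$, using the Mukai isomorphism and \cite{OG05}. The covering is identified by computing mutations and extension groups on $X$.

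We use none of these steps. The inequality in Lemma \ref{key} classifies the semistable objects at $\sigma_q$ itself. Proposition \ref{involution} computes $\Pi_q(\sI_\xi)$ from the definition. Lemma \ref{inf} says that inflation is restriction to $S$, which makes the covering visible, and the description of $M_\sigma(-\mu_1)$ becomes a consequence. The scheme structures then follow from Serre's criterion and Zariski's main theorem.

Several ideas are borrowed. Exploiting the small value of the imaginary part of the central charge is a standard device, see \cite{AB13}, and it is used throughout \cite{Liu}. The relation between the Beauville involution and the reflection in $\sO_S$ goes back to Markman \cite{Mar01} and O'Grady \cite{OG05}. Faenzi, Menet and Prieto-Monta\~nez \cite{FMP} express it by a spherical twist followed by a duality, and Proposition \ref{involution} is a variant with two twists. Functors attached to the inclusion of a divisor are used to compare Bridgeland moduli spaces in \cite{FGLZ}. Our proof that $M$ is normal is an easy instance of the method of \cite{KLS06}.

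\subsection{Conventions and organization}
We work over $\bC$, and functors between derived categories are derived. The Grassmannian of lines in $\bP^3$ is denoted by $\Gr$. The letter $L$ always stands for a line in $S$. Such lines are rigid, as $L^2=-2$, and so they are finite in number.

Section \ref{S-background} states the general results we rely on. Section \ref{S-objects} contains the three computations with objects. Section \ref{S-moduli} passes to moduli spaces and proves Theorem \ref{main}.

\section{Stability on the quartic surface and its double solid}\label{S-background}

\subsection{The geometric stability condition}
For $E\in\Db(S)$ with Mukai vector $v(E)=(r,\Delta,s)$, define two integers
$$d(E)=2r+\Delta\cdot H\quad\textup{and}\quad e(E)=-2s-\Delta\cdot H.$$
Let $\cT$ consist of the sheaves whose torsion-free part has only Harder--Narasimhan factors with $d>0$, for slope stability with respect to $H$. Let $\cF$ consist of the torsion-free sheaves having only factors with $d\leq0$. By its definition in \cite[Section 6]{Bri08}, $\sigma_q$ has central charge $Z_q=\frac12(e+d\sqrt{-1})$ and heart
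$$\cA=\{E\mid \sH^{-1}(E)\in\cF,\ \sH^0(E)\in\cT,\ \sH^i(E)=0\textup{ otherwise}\}.$$
A non-zero object of $\cA$ has $d\geq0$. If $d=0$, then $e<0$ and the phase is $1$. If the object is a torsion-free sheaf, then $d\geq1$. Its phase is at least $\frac14$ exactly when $e\leq d$.

The vector $u_1$ has $d=e=2$. The sheaves $\sO_S(-L)$ and $\sO_L(-2)$ have Mukai vectors $(1,-L,0)$ and $(0,L,-1)$, and both have $d=e=1$. All moduli spaces below are taken in phase $\frac14$.

\subsection{The equivariant construction}\label{ss-equivariant}
Let $j\colon S\hookrightarrow X$ be the ramification divisor $\{w=0\}\in|\sO_X(2)|$. Under the equivalence $\Db(S)\cong\Ku(X)^{\fU}$ of \cite{KP17}, the forgetful functor is
$$\Forg(F)=\fL_{\sO_X}\fL_{\sO_X(1)}\big(j_*F\otimes\sO_X(2)\big),$$
see \cite[(6.4)]{PPZ}. The composite of the two mutations is the left adjoint of the inclusion $\Ku(X)\subset\Db(X)$. As for any action of $\mathbb{Z}/2\mathbb{Z}$, the inflation functor $\Inf$ is adjoint to $\Forg$ on both sides, and
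\begin{equation}\label{formal}
\Forg\circ\Inf\cong\mathrm{id}\oplus\fU,\qquad \Pi_q\circ\Inf\cong\Inf.
\end{equation}

That $\sigma$ induces $\sigma_q$ means that $Z_q=Z_\sigma\circ\Forg$, and that $F$ is $\sigma_q$-semistable of phase $\phi$ if and only if $\Forg(F)$ is $\sigma$-semistable of phase $\phi$ \cite{MMS09,PPZ}. An induced stability condition is fixed by $\Pi_q$. By \eqref{formal}, one has $Z_q\circ\Inf=2Z_\sigma$, and $E$ is $\sigma$-semistable of phase $\phi$ if and only if $\Inf(E)$ is $\sigma_q$-semistable of phase $\phi$. The existence of $\sigma$ is part of the setting of Theorem \ref{main}. For completeness, it is checked in Remark \ref{existence}.

\subsection{Moduli spaces of semistable objects}\label{ss-facts}
We use four general facts.
\begin{itemize}
\item[(a)] For $\sigma_q$ and $\sigma$, the semistable objects of fixed class and phase form a finite type open substack of the stack of complexes without negative self-extensions. It has a proper good moduli space, whose closed points are the $S$-equivalence classes, and it is a $\bG_m$-gerbe over the stable locus \cite{AHH23,To08}, \cite[Theorem 21.24]{BLMNPS}. Fourier--Mukai functors preserving semistability, such as $\Pi_q$ and $\Inf$, therefore induce morphisms of these spaces.
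\item[(b)] A good moduli space of a normal noetherian stack is normal \cite[Theorem 4.16]{Al13}.
\item[(c)] Obstructions to deforming a sheaf $E$ on a K3 surface are traceless \cite{Art89,Mu84}. So its miniversal deformation space is cut out by at most $\hom(E,E)-1$ equations in a smooth germ of dimension $\ext^1(E,E)=v(E)^2+2\hom(E,E)$.
\item[(d)] On a smooth projective variety with $\mathrm{Pic}^0=0$, taking ideal sheaves identifies a Hilbert scheme of subschemes of codimension at least two with the corresponding Gieseker moduli space \cite[Lemma B.5.6]{KPS18}.
\end{itemize}

\section{Semistable objects, the involution, and the covering}\label{S-objects}

\subsection{Over the vector $u_1$}
The whole classification rests on the following observation.

\begin{lemma}\label{key}
Let $F$ be a simple torsion-free sheaf on $S$ with $d(F)=1$ and $e(F)\leq1$. Then $F\cong\sO_S(-L)$ for a line $L\subset S$.
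\end{lemma}

\begin{proof}
Write $v(F)=(r,\Delta,s)$. The hypotheses say that $r\geq1$, $\Delta\cdot H=1-2r$ and $s\geq r-1$. As $\Delta\cdot H$ is odd, some class $D=\pm\Delta+kH$ has degree $1$. If $D^2\geq-2$, then $D$ is effective by Riemann--Roch, hence a line. So $D^2\leq-2$ in any case, and
$$(1-2r)^2-4\Delta^2=(D\cdot H)^2-4D^2\geq9.$$
This reads $\Delta^2\leq r(r-1)-2$. Since $F$ is simple,
$$-2\leq v(F)^2=\Delta^2-2rs\leq-2-r(r-1).$$
Therefore $r=1$, $s=0$ and $\Delta^2=-2$. The class $-\Delta$ has degree $1$, so it is a line $L$. A torsion-free sheaf with Mukai vector $(1,-L,0)$ is $\sO_S(-L)$.
\end{proof}

\begin{proposition}\label{ideal}
For every $\xi\in S^{[2]}$ the sheaf $\sI_\xi$ is $\sigma_q$-semistable. It is stable unless $\xi$ lies on a line $L\subset S$, in which case its stable factors are $\sO_S(-L)$ and $\sO_L(-2)$.
\end{proposition}

\begin{proof}
Suppose that $\sI_\xi\in\cA$ is not stable. Then there is an exact sequence $0\rightarrow A\rightarrow\sI_\xi\rightarrow B\rightarrow0$ in $\cA$ with $B\neq0$, $A$ stable and $e(A)\leq d(A)$. Taking cohomology gives $\sH^{-1}(A)=0$ and an exact sequence $0\rightarrow\sH^{-1}(B)\rightarrow A\rightarrow\sI_\xi$. So $A$ is a torsion-free sheaf and $d(A)\in\{1,2\}$. If $d(A)=2$, then $d(B)=0$, so $e(B)<0$ and $e(A)>2$, a contradiction. Hence $d(A)=1$, and $A\cong\sO_S(-L)$ by Lemma \ref{key}. This has phase exactly $\frac14$, so $\sI_\xi$ is semistable. The non-zero map $\sO_S(-L)\rightarrow\sI_\xi$ shows that $\xi\subset L$.

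Conversely, $\xi\subset L$ gives an exact sequence $0\rightarrow\sO_S(-L)\rightarrow\sI_\xi\rightarrow\sO_L(-2)\rightarrow0$ in $\cA$. The outer terms have the phase of the semistable middle term, so they are semistable. They are stable because $d=1$ is not a sum of two positive integers.
\end{proof}

\begin{proposition}\label{all}
A $\sigma_q$-semistable object $E\in\cA$ with $v(E)=u_1$ is either an ideal sheaf $\sI_\xi$, or an extension of $\sO_S(-L)$ by $\sO_L(-2)$ for a line $L\subset S$.
\end{proposition}

\begin{proof}
If $B\in\cA$ and $\sH^0(B)$ has positive rank, then $B$ has a quotient in $\cA$ which is a slope-stable torsion-free sheaf. Indeed, refine the Harder--Narasimhan filtration of the torsion-free part of $\sH^0(B)$ into slope-stable torsion-free factors. These all lie in $\cT$, and we take the last one.

Since $E$ has rank one, we obtain $0\rightarrow K\rightarrow E\rightarrow F\rightarrow0$ in $\cA$ with $F$ slope-stable and torsion-free. Semistability of $E$ gives $e(F)\leq d(F)$, and it forces every subobject of $E$ with $d=0$ to vanish. If $d(F)=2$, then $K=0$. So $E$ is a torsion-free sheaf with Mukai vector $u_1$, that is, some $\sI_\xi$.

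Otherwise $d(F)=1$. Then $F\cong\sO_S(-L)$ by Lemma \ref{key}, and $v(K)=(0,L,-1)$. If $\sH^0(K)$ had positive rank, $K$ would have a non-zero torsion-free quotient. As $d(K)=1$, the kernel would have $d=0$ and vanish, which is absurd since $K$ has rank zero. So $\sH^0(K)$ is torsion, and the torsion-free sheaf $\sH^{-1}(K)$ has rank zero and vanishes. The sheaf $K$ is pure, because a zero-dimensional subsheaf has $d=0$. It is therefore a line bundle on $L$ with $\chi=-1$, namely $\sO_L(-2)$.
\end{proof}

\subsection{The induced involution}

\begin{proposition}\label{involution}
If $\xi\in S^{[2]}$ spans a line $\ell\not\subset S$, then $\Pi_q(\sI_\xi)\cong\sI_{\xi'}$ for the residual subscheme $\xi'$.
\end{proposition}

\begin{proof}
Write $\ell=\{x=y=0\}$ and $f|_\ell=aa'$, where $a$ cuts out $\xi$. The sheaves $\sO_S(1)$, $\sI_\xi(1)$ and $\sI_\xi(2)$ have no higher cohomology, and $H^0(\sI_\xi(1))=\langle x,y\rangle$. Thus $\Pi_q(\sI_\xi)=\fT(G)[-1]$ for the complex
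$$G=\fT(\sI_\xi(1))\otimes\sO_S(1)=\big[\sO_S(1)^{\oplus2}\xrightarrow{(x,y)}\sI_\xi(2)\big]$$
in degrees $-1$ and $0$, and $\mathsf{R}\Gamma(G)$ is computed by taking sections termwise.

Since $\ell\cap S$ is finite, $\sH^{-1}(G)\cong\sO_S$ is generated by the Koszul relation $(y,-x)$, which spans $H^{-1}(S,G)$. The space $H^0(S,G)$ consists of the quadrics through $\xi$ modulo those through $\ell$, so it is spanned by $a$. The sheaf $\sH^0(G)$ is the subsheaf of $\sO_{\ell\cap S}(2)$ generated by $a$. As $\ell\cap S$ is the divisor $aa'=0$ on $\ell$, the annihilator of this generator is $\sI_{\xi'}$.

Hence the evaluation map $\sO_S[1]\oplus\sO_S\rightarrow G$ is an isomorphism on $\sH^{-1}$, and on $\sH^0$ it is a surjection with kernel $\sI_{\xi'}$. Its cone is $\sI_{\xi'}[1]$.
\end{proof}

\subsection{Over the class $\mu_1$}

\begin{lemma}\label{inf}
One has $\Inf\cong j^*[-1]$ on $\Ku(X)$.
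\end{lemma}

\begin{proof}
Grothendieck duality gives $j^!=j^*(-)\otimes\sO_S(2)[-1]$. So, naturally in $F\in\Db(S)$ and $E\in\Ku(X)$,
\[\Hom(\Forg(F),E)=\Hom(j_*(F(2)),E)=\Hom(F,j^*E[-1]).\qedhere\]
\end{proof}

In particular, inflation sends $-\mu_1$ to $(1,0,-1)$ and $-\mu_2$ to $(0,H,-2)$.

\begin{remark}\label{existence}
By \cite{BLMS} and \cite[Lemmas 6.2 and 6.3]{PPZ}, some $\fU$-fixed stability condition on $\Ku(X)$ induces a geometric one on $S$. After acting by $\widetilde{\mathrm{GL}}{}^+(2,\bR)$, the induced one is some $\sigma_{\omega,\beta}$ \cite[Section 10]{Bri08}. Its central charge $\langle\exp(\beta+\omega\sqrt{-1}),-\rangle$ factors through $\Forg$. By adjunction, $\exp(\beta+\omega\sqrt{-1})$ lies in the complex span of the two vectors above, so it equals $(1,zH,-1-2z)$ with $2z^2=-1-2z$. As $\omega$ is ample, $z=\frac12(-1+\sqrt{-1})$, and $\sigma_{\omega,\beta}=\sigma_q$. Compare \cite[Subsection 5.1]{Liu}.
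\end{remark}

\begin{proposition}\label{lines}
The $\sigma$-semistable objects of class $-\mu_1$ and phase $\frac14$ are all stable, and they are the objects $\sI_C[1]$ for the lines $C=(\ell,a)$ in $X$. If $a\neq0$, then $\Inf(\sI_C[1])\cong\sI_\xi$ for $\xi=\{a=0\}\subset\ell$. If $a=0$, then $\ell\subset S$ and $\Inf(\sI_C[1])$ represents the point $p_\ell$.
\end{proposition}

\begin{proof}
The numbers $2Z_\sigma(-\mu_1)=1+\sqrt{-1}$ and $2Z_\sigma(-\mu_2)=2\sqrt{-1}$ are independent over $\bR$. So every semistable object of phase $\frac14$ has class a positive integer multiple of $-\mu_1$, and those of class $-\mu_1$ are stable.

The sheaf $\sI_C$ has class $\mu_1$, and it lies in $\Ku(X)$ since $\sI_C$ and $\sI_C(-1)$ have no cohomology. By Lemma \ref{inf}, $\Inf(\sI_C[1])=j^*\sI_C$. Since $w$ restricts to $a$ on $C$, the sheaves $\sH^{-1}(j^*\sO_C)$ and $\sH^0(j^*\sO_C)$ are the kernel and cokernel of $a\colon\sO_\ell(-2)\rightarrow\sO_\ell$. The triangle $j^*\sI_C\rightarrow\sO_S\rightarrow j^*\sO_C$ now shows that $j^*\sI_C$ is $\sI_\xi$ if $a\neq0$, and an extension of $\sO_S(-\ell)$ by $\sO_\ell(-2)$ if $a=0$. Both are semistable by Proposition \ref{ideal}, hence so is $\sI_C[1]$.

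Conversely, let $E$ be semistable of class $-\mu_1$ and phase $\frac14$. By \eqref{formal}, $\Inf(E)$ gives a $\Pi_q$-fixed point of $M$. By Propositions \ref{ideal}, \ref{all} and \ref{involution}, this point is some $p_L$, or some $\sI_\xi$ with $\xi'=\xi$. In the second case $f|_\ell$ is the square of an equation of $\xi$. So $\Inf(E)$ is $S$-equivalent to $\Inf(\sI_C[1])$ for some $C$. Applying $\Forg$, we see that $E\oplus\fU(E)$ is $S$-equivalent to $\sI_C[1]\oplus\sI_{\iota(C)}[1]$. All four summands are stable, so $E$ is $\sI_C[1]$ or $\sI_{\iota(C)}[1]$.
\end{proof}

\section{The moduli spaces}\label{S-moduli}

\subsection{The contraction}

\begin{lemma}\label{normal}
The moduli space $M$ is normal.
\end{lemma}

\begin{proof}
By Propositions \ref{ideal} and \ref{all}, the moduli stack is open in the stack of sheaves, and each of its objects is stable or an extension of two non-isomorphic stable objects of the same phase. Such an object is simple unless it is one of the finitely many sheaves $\sO_L(-2)\oplus\sO_S(-L)$. By Subsection \ref{ss-facts}(c), the stack is smooth at the simple sheaves. At the others it is defined by at most one equation in six variables. So it is a local complete intersection which is smooth outside codimension five, and it is normal by Serre's criterion. Now apply Subsection \ref{ss-facts}(b).
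\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
By Propositions \ref{ideal} and \ref{all}, the universal ideal sheaf defines a surjection $c\colon S^{[2]}\rightarrow M$. The complement of $M^{\st}$ consists of the points $p_L$, with fibres $L^{[2]}\cong\bP^2$, and all other fibres are single points. By Lemma \ref{normal} and Zariski's main theorem, $c$ is an isomorphism over $M^{\st}$. So $c$ is a small contraction and $M^{\st}$ is smooth. If $M$ were smooth at $p_L$, the Jacobian determinant of $c$ near $L^{[2]}$ would vanish exactly on $L^{[2]}$. This is impossible, since $L^{[2]}$ has codimension two.
\end{proof}

\subsection{The fixed locus and the covering morphism}
Section \ref{S-objects} already proves (3) and (4) on closed points. To identify the schemes we write down equations for $M$. Let $\sQ$ be the rank three bundle on $\Gr$ with fibres $H^0(\sO_\ell(2))$, and let $m$ denote multiplication of binary quadrics. In the total spaces of $\sQ\oplus\sQ$ and $\sQ\otimes\sQ$, consider the closed subschemes
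$$P=\{(\ell,a,a')\mid aa'=f|_\ell\}\quad\textup{and}\quad Y=\{(\ell,t)\mid\wedge^2t=0,\ m(t)=f|_\ell\},$$
where $\wedge^2t$ stands for the $2\times2$ minors of the $3\times3$ matrix $t$.

Let $\bG_m$ act on $(a,a')$ with weights $(1,-1)$. The invariants are generated by the entries of $a\otimes a'$, and the relations among them by the $2\times2$ minors. Likewise, the invariants of $a\mapsto-a$ are generated by the entries of the symmetric matrix $a\otimes a$, again with the minors as relations. The equations of $P$ and $\Sigma(X)$ are invariant, and taking invariants is exact. Therefore, as schemes,
\begin{equation}\label{quotients}
Y=P/\!\!/\bG_m\quad\textup{and}\quad \{(\ell,t)\in Y\mid t\textup{ is symmetric}\}=\Sigma(X)/\iota=BTL_S.
\end{equation}

\begin{proposition}\label{model}
The schemes $Y$ and $\Sigma(X)$ are normal. There is an isomorphism $M\cong Y$ sending the class of $\sI_\xi$ to $(\ell,a\otimes a')$, where $\xi=\{a=0\}\subset\ell$ and $f|_\ell=aa'$.
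\end{proposition}

\begin{proof}
The Hilbert square of $\bP^3$ is the space of pairs $(\ell,[a])$, and $S^{[2]}$ is the subscheme where $a$ divides $f|_\ell$. So the open set $\{a\neq0\}\subset P$ is a $\bG_m$-torsor over $S^{[2]}$. By symmetry, $P$ is smooth of dimension five outside the finitely many points $(L,0,0)$.

The scheme $\Sigma(X)$ is the fixed scheme of the involution $a\leftrightarrow a'$ of $P$. At a fixed point with $a\neq0$, the anti-invariant tangent vectors of $P$ are the vertical vectors $(\epsilon,-\epsilon)$ with $\epsilon\in H^0(\sO_\ell(2))$ arbitrary. So $\Sigma(X)$ is smooth of dimension $5-3=2$ there.

Now $P$ and $\Sigma(X)$ are locally cut out by five equations in smooth varieties of dimensions ten and seven. They are thus local complete intersections of dimensions five and two with isolated singularities, hence normal. By \eqref{quotients}, so is $Y$.

The quotient map $P\rightarrow Y$ descends from the torsor to a surjection $b\colon S^{[2]}\rightarrow Y$, given by $\xi\mapsto(\ell,a\otimes a')$. A non-zero tensor $a\otimes a'$ determines $\xi$, while $b^{-1}(L,0)=L^{[2]}$. So $b$ and $c$ have the same fibres, and the image of $(c,b)$ in $M\times Y$ maps properly and bijectively to both factors. These are normal, so both maps are isomorphisms by Zariski's main theorem.
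\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) and (4)]
By Proposition \ref{involution}, $\Pi_q$ acts on $M^{\st}$ as the Beauville involution. Under $M\cong Y$ this is the transposition $a\otimes a'\mapsto a'\otimes a$ on a dense open set, hence on all of $Y$. Its fixed scheme is $BTL_S$ by \eqref{quotients}. This proves (3).

By Proposition \ref{lines}, a family of $\sigma$-semistable objects of class $-\mu_1$ is, up to shift, the same thing as a flat family of ideal sheaves of lines in $X$. So $M_\sigma(-\mu_1)\cong\Sigma(X)$ by Subsection \ref{ss-facts}(a) and (d). The same proposition shows that the morphism $\Sigma(X)\rightarrow Y$ induced by inflation is $(\ell,a)\mapsto(\ell,a\otimes a)$ on closed points. As $\Sigma(X)$ is reduced, this holds as an equality of morphisms. By \eqref{quotients}, it is the quotient map $\Sigma(X)\rightarrow BTL_S$. This proves (4).
\end{proof}

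\begin{remark}\label{bitangent}
The projection $BTL_S\rightarrow\Gr$ is proper and injective, and $BTL_S$ is normal by Proposition \ref{model}. So $BTL_S$ is the normalization of the locus of bitangents in $\Gr$. Where $a\neq0$, the involution $\iota$ acts freely and the differential $\epsilon\mapsto2a\epsilon$ of squaring is injective, so the projection is an embedding there.

At a point $(L,0)$ the situation is different. By \eqref{quotients}, $M^{\Pi_q}$ is cut out of the ten-dimensional space of pairs $(\ell,t)$ with $t$ symmetric by five equations and by minors vanishing to second order. Its tangent space at $(L,0)$ therefore has dimension at least five. So when $S$ contains a line, $M^{\Pi_q}$ is not isomorphic to any subscheme of the fourfold $\Gr$.
\end{remark}

\end{document}
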